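\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\def\e{\varepsilon}

\begin{document}

\title[Approximation of control problems on a junction]{Approximation of optimal control problems on a junction by perturbed problems in the whole space: general data and rate of convergence}
\author{Claude}
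\date{Autonomous unpublished manuscript}


\begin{abstract}
We study an optimal control problem in $\R^n$ whose dynamics contains a singular term $-\e^{-1}\nabla d$, where $d$ is homogeneous of degree $q$ and vanishes on a junction $\Gamma$. Camar-Eddine, Chuberre, Haddou and Ley proved that the value functions converge for the Eikonal equation, when $\Gamma$ consists of the two axes of the plane. We prove convergence for every junction and for general dynamics and costs, assuming controllability only at the vertex. The limit is the value function of a problem on $\Gamma$ with an effective cost at the vertex. When the cost and the limit are Lipschitz continuous, the error on $\Gamma$ is $O(\e^{1/q})$. For the two axes, this rate is optimal, the effective cost is explicit, and the trajectories driven by a fixed control may fail to converge.
\end{abstract}

\maketitle

\section{Introduction}

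Optimal control problems on networks are usually defined by constraining the state to the network, and their value functions solve Hamilton-Jacobi-Bellman (HJB) equations with suitable conditions at the vertices, see \cite{acct13, aot15, im17, ls16} and the book \cite{bc24}. Camar-Eddine, Chuberre, Haddou and Ley \cite{cchl25} proposed to replace the constraint by a drift $-\e^{-1}\nabla d$, where $d\geq 0$ vanishes on the network $\Gamma$. For the two axes of $\R^2$ and $d=x_1^2x_2^2$, they proved that the value functions converge to the value function of the constrained problem, provided the velocities fill the unit ball and the cost does not depend on the control. They showed by an example that the constrained problem is not the right limit for other costs. They left open the case of general control problems, the case of general junctions, and the uniqueness of the limit trajectory for a given control.

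This paper answers these three questions. We prove convergence for general dynamics and costs, on any junction and in any dimension, with an error estimate which is optimal in the geometry of \cite{cchl25}. The limit problem differs from the constrained one in two ways. On the edges, every control is allowed and acts through the tangential part of its velocity. At the vertex, one may wait at a new cost, produced by trajectories at a microscopic scale. We also prove that limit trajectories are not unique.

An effective constant at a junction, obtained as a limit of ergodic constants of truncated problems, appears in the work of Achdou and Tchou \cite{at15} on thin domains and in that of Galise, Imbert and Monneau \cite{gim15} on homogenization. Our cost at the vertex is modeled on theirs. Those works rely on correctors and on coercive Hamiltonians. Here the drift destroys coercivity outside a thin layer, and we argue on trajectories. Cutting and gluing curves to obtain a sharp rate is in the spirit of Tran and Yu \cite{ty21}. Our two gluing devices are specific to the problem: one uses the homogeneity of $d$ (Lemma~\ref{closing}), and the other its near convexity along the edges (Proposition~\ref{splitting}). From \cite{cchl25} we borrow the scaling of the ODE, the use of invariant neighborhoods of $\Gamma$, and the comparison with the gradient flow for small times. We do not treat networks with several vertices.

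Section~\ref{sec:results} contains the assumptions and the main results (Theorems~\ref{main}--\ref{cross}). Section~\ref{sec:ode} gives estimates for the perturbed ODE, and Section~\ref{sec:cell} studies the trajectories near the vertex. The convergence of the value functions is proved in Section~\ref{sec:conv}, and limits for a fixed control are the subject of Section~\ref{sec:fixed}. The appendices contain the properties of $d$ and the computations for the two axes.

\section{Statement of the problem and main results}\label{sec:results}

Let $n\geq2$, let $e_1,\dots,e_N$ be distinct unit vectors of $\R^n$, and let
\[
\Gamma=\{O\}\cup\bigcup_{i=1}^N(0,\infty)e_i,
\]
where $O$ is the origin. Let $A$ be a compact metric space. We assume that $f:\R^n\times A\to\R^n$ and $\ell:\R^n\times A\to\R$ are continuous and satisfy
\begin{equation}\label{H1}
\begin{gathered}
|f|\leq M,\qquad |f(x,a)-f(y,a)|\leq M|x-y|,\\
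|\ell|\leq M,\qquad |\ell(x,a)-\ell(y,a)|\leq m_\ell(|x-y|),
\end{gathered}
\end{equation}
for a nondecreasing modulus $m_\ell$, and that
\begin{equation}\label{H2}
\text{$0$ is an interior point of the convex hull of $f(O,A)$.}
\end{equation}
The function $d:\R^n\to[0,\infty)$ satisfies, for some $q\geq2$ and $c_0>0$,
\begin{equation}\label{H3}
\begin{gathered}
d\in C^3(\R^n\setminus\{O\}),\qquad d(\theta x)=\theta^qd(x)\ \text{ for }\theta\geq0,\\
d=0\text{ on }\Gamma,\qquad d(x)\geq c_0|x|^{q-2}\dist(x,\Gamma)^2.
\end{gathered}
\end{equation}
Such a function exists for every $\Gamma$ and every $q\geq2$, for instance
\[
d(x)=|x|^{q-N}\prod_{i=1}^N\big(|x|-\langle x,e_i\rangle\big).
\]
For the two axes of $\R^2$ and $q=4$, this formula gives $d=x_1^2x_2^2$. We call this case \emph{the cross}. It is the setting of \cite{cchl25}.

Let $\cA$ be the set of measurable controls $\alpha:[0,\infty)\to A$. For $0<\e\leq1$, let $X^{x,\alpha,\e}$ be the solution of
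\begin{equation}\label{ode}
\dot X=f(X,\alpha)-\frac1\e\nabla d(X),\qquad X(0)=x,
\end{equation}
and set
\[
J^\e(x,\alpha)=\int_0^\infty e^{-\lambda t}\ell(X^{x,\alpha,\e},\alpha)\,dt,\qquad
V^\e(x)=\inf_{\alpha\in\cA}J^\e(x,\alpha),
\]
where $\lambda>0$. We write $Z^x$ for the solution of $\dot Z=-\nabla d(Z)$ with $Z(0)=x$, and $\phi_d(x)\in\Gamma$ for its limit as $t\to\infty$ (see Lemma~\ref{propd}).

We use relaxed controls. Let $\cP$ be the set of probability measures on $A$, and write $\varphi(\mu)=\int_A\varphi\,d\mu$ for $\mu\in\cP$. Let $\cR\supset\cA$ be the set of measurable maps $\mu:[0,\infty)\to\cP$, with the weak topology of Young measures. We recall some classical facts \cite{warga72, bcd97}. The space $\cR$ is compact and metrizable. Both $\cA$ and the set of piecewise constant controls are dense in $\cR$. Solutions of controlled ODEs such as \eqref{ode} depend continuously on $\mu\in\cR$, locally uniformly in time. In particular, $V^\e(x)=\inf_{\cR}J^\e(x,\cdot)$.

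We now define the cost at the vertex. With $\delta=\e^{1/(q-1)}$, the change of variables $X(t)=\delta Y(t/\delta)$ turns \eqref{ode} into
\begin{equation}\label{cell}
\dot Y=f(\delta Y,\mu)-\nabla d(Y).
\end{equation}
A \emph{loop} is a solution $(Y,\mu)$ of \eqref{cell} with $\delta=0$, on some interval $[0,T]$ with $T>0$, such that $Y(0)=Y(T)=O$. We set
\begin{equation}\label{defl}
\ell_R=\inf\Big\{\frac1T\int_0^T\ell(O,\mu)\,dt:\ (Y,\mu)\text{ is a loop},\ |Y|\leq R\Big\},\quad
\ell_O=\inf_{R>0}\ell_R .
\end{equation}

On the edge $i$, the limit dynamics is the scalar equation
\begin{equation}\label{edge}
\dot\zeta=f_i(\zeta,\mu),\qquad\text{where } f_i(s,\mu)=\langle f(se_i,\mu),e_i\rangle\ \text{ for }s\in\R .
\end{equation}
A pair $(\xi,\mu)$ is \emph{admissible} if $\mu\in\cR$, $\xi:[0,\infty)\to\Gamma$ is Lipschitz continuous, and $\dot\xi=f_i(|\xi|,\mu)e_i$ a.e.\ on $\{\xi\in(0,\infty)e_i\}$ for each $i$. Nothing is required of $\mu$ on $\{\xi=O\}$. For $x\in\Gamma$, we define
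\begin{equation}\label{defU}
U(x)=\inf\int_0^\infty e^{-\lambda t}\big(\ell(\xi,\mu)\mathbf 1_{\{\xi\neq O\}}+\ell_O\mathbf 1_{\{\xi=O\}}\big)\,dt,
\end{equation}
where the infimum is over admissible pairs with $\xi(0)=x$.

The function $U$ is bounded and uniformly continuous (Lemma~\ref{regU}). We fix a concave nondecreasing modulus of continuity $m$, common to $U$ and all the functions $\ell(\cdot,a)$, with $m(t)\geq t$.

\begin{theorem}[Convergence of the value functions]\label{main}
Assume \eqref{H1}--\eqref{H3}.
\begin{enumerate}
\item $V^\e$ converges to $U\circ\phi_d$ locally uniformly in $\R^n$, as $\e\to0$.
\item There is a constant $C$ such that
\[
\sup_\Gamma|V^\e-U|\leq C\,m(\e^{1/q})\qquad\text{for all }0<\e\leq1 .
\]
\end{enumerate}
\end{theorem}

The error is thus $O(\e^{1/q})$ when $\ell$ and $U$ are Lipschitz continuous in $x$. By Lemma~\ref{regU}, this holds if $\ell$ is Lipschitz continuous in $x$ and either $\lambda>M$ or the edges are uniformly controllable.

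If $f(x,a)=a\in\overline B(0,1)$ and $\ell=\ell(x)$, then $\ell_O=\ell(O)$ and the admissible curves are the $1$-Lipschitz curves in $\Gamma$. Hence $U$ is the value function $V_\Gamma$ of the constrained problem, and on the cross we recover the convergence result of \cite[Theorem 2.3]{cchl25}.

The next result describes $\ell_O$. Let $\underline\ell_i=\min\{\ell(O,\mu):\mu\in\cP,\ f_i(0,\mu)=0\}$ be the cost of standing still at the end of the edge $i$.

\begin{theorem}[The cost at the vertex]\label{cost}
Assume \eqref{H1}--\eqref{H3}.
\begin{enumerate}
\item We have $\min_A\ell(O,\cdot)\leq\ell_O\leq\min_i\underline\ell_i$, and $0\leq\ell_R-\ell_O\leq CR^{1-q}$ for all $R>0$.
\item We have $\ell_O\leq\ell(O,\mu)$ whenever $f(O,\mu)$ lies in the closure of $\nabla d(\R^n)$. In particular, $\ell_O=\min_A\ell(O,\cdot)$ if
\begin{equation}\label{dense}
\nabla d(\R^n)\text{ is dense in }\R^n .
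\end{equation}
\item The closure of $\nabla d(\R^n)$ contains every $v$ with $\#\{i:\langle v,e_i\rangle>0\}\neq1$.
\end{enumerate}
\end{theorem}

By (3), condition \eqref{dense} holds for every $d$ if $\Gamma$ contains two distinct lines, or if $\Gamma$ consists of $N\geq4$ equally spaced half-lines in a plane. In these cases $U$ does not depend on $d$. In general it does, see Example~\ref{exline}.

The candidate limit introduced in \cite{cchl25} is obtained by fixing the control first:
\[
\overline V(x)=\inf_{\alpha\in\cA}\ \liminf_{\e\to0}J^\e(x,\alpha).
\]
It is written there as the infimum of the cost over $\alpha$ and over the set $\omega(x,\alpha)$ of subsequential limits of $X^{x,\alpha,\e}$. The two expressions agree, by the compactness of the trajectories (Lemma~\ref{layer}) and dominated convergence.

\begin{theorem}[Limits for a fixed control]\label{fixed}
Assume \eqref{H1}--\eqref{H3} and \eqref{dense}.
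\begin{enumerate}
\item $\overline V=U\circ\phi_d$ in $\R^n$.
\item There is $\alpha\in\cA$ such that $X^{O,\alpha,\e}(2)$ has no limit as $\e\to0$. In particular, $\omega(O,\alpha)$ has more than one element.
\end{enumerate}
\end{theorem}

On the cross, the estimate holds in the whole plane and cannot be improved.

\begin{theorem}[Optimal rate on the cross]\label{cross}
Consider the cross and assume \eqref{H1}--\eqref{H2}. Then $\ell_O=\min_A\ell(O,\cdot)$, $\overline V=U\circ\phi_d$, and:
\begin{enumerate}
\item $\sup_{\R^2}|V^\e-\overline V|\leq C\,m(\e^{1/4})$ for all $0<\e\leq1$.
\item If $f(x,a)=a\in\overline B(0,1)$ and $\ell(x,a)=|a-(1,0)|+\min(|x|,1)$, there are $c,C>0$ such that, for small $\e$,
\[
c\,\e^{1/4}\leq V^\e(O)-\overline V(O)\leq C\e^{1/4}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
(i) Problem \eqref{defU} is the discounted version of the control problems of \cite[Section 6]{im17}. In that terminology, with $H(x,p)=\max_A\{-\langle f(x,\cdot),p\rangle-\ell(x,\cdot)\}$, the Hamiltonian on the edge $i$ is $H(se_i,pe_i)$ and the flux limiter is $-\ell_O$. Under \eqref{dense}, the flux limiter is $H(O,0)$. The HJB equation is not used below.

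(ii) Assumption \eqref{H2} cannot simply be dropped, because of the instability found in \cite[Section 4.2]{cchl25}. On the cross, take $f\equiv(1,1)$ and $\ell=\min(|x|,1)$. The trajectory from $O$ stays on the diagonal, so $V^\e(O)\to0$. The trajectory from $(s,0)$, $s>0$, converges to $(s+t,0)$, whose cost is bounded away from zero. Hence the continuous functions $V^\e$ have no locally uniform limit.
\end{remark}

From now on, \eqref{H1}--\eqref{H3} are in force. The letters $C$ and $c$ denote positive constants which depend only on the data and may change from line to line.

\section{Estimates for the perturbed ODE}\label{sec:ode}

Let $\pi x$ be a nearest point to $x$ in $\Gamma$, taken on the edge of smallest index in case of a tie. The function
\[
s(x):=|\pi x|=\max\{0,\langle x,e_1\rangle,\dots,\langle x,e_N\rangle\}
\]
is $1$-Lipschitz. Fix $c_1\in(0,\frac12]$ so small that each point $se_i+z$ of the cone
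\[
\cC_i=\{se_i+z:\ s\geq0,\ z\perp e_i,\ |z|\leq c_1s\}
\]
has $se_i$ as its only nearest point in $\Gamma$. These cones meet only at $O$. Set $G(x)=|x|^{q-2}d(x)$. The following lemma is proved in Appendix~\ref{app:d}.

\begin{lemma}[Properties of $d$]\label{propd}
The map $\nabla d$ is locally Lipschitz continuous in $\R^n$, and:
\begin{enumerate}
\item The quantities $|\nabla d(x)|$, $G(x)^{1/2}$ and $|x|^{q-2}\dist(x,\Gamma)$ are comparable up to multiplicative constants. Moreover, $|\nabla d|\geq c\,d^{1-1/q}$.
\item If $s>0$ and $|y-se_i|\leq s/2$, then
\[
|\langle\nabla d(y),e_i\rangle|\leq Cs^{q-3}|y-se_i|^2,\qquad D^2d(y)\geq-Cs^{q-3}|y-se_i|\,I .
\]
\item The limit $\phi_d(x)\in\Gamma$ exists and $|Z^x(t)-\phi_d(x)|\leq Cd(Z^x(t))^{1/q}$. The right-hand side tends to $0$ as $t\to\infty$, locally uniformly in $x$.
\end{enumerate}
\end{lemma}

Two length scales play a role:
\begin{equation}\label{scales}
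\delta=\e^{1/(q-1)}\ll r=\e^{1/q}.\qquad\text{They satisfy }(r/\delta)^{1-q}=\e r^{1-q}=r .
\end{equation}
By Lemma~\ref{propd}\,(1), we can fix $K>0$, independent of $\e$, such that $|\nabla d|\geq4M\e$ outside the layer
\[
\Lambda_\e=\{G\leq K^2\e^2\}=\delta\Lambda_1 .
\]

\begin{lemma}[Invariant layer and entry time]\label{layer}
Let $x\in\R^n$, $\mu\in\cR$ and $X=X^{x,\mu,\e}$.
\begin{enumerate}
\item The solution $X$ is global and $|X(t)|\leq|x|+Mt$. The set $\Lambda_\e$ is invariant, and $|\dot X|\leq C$ when $X\in\Lambda_\e$.
\item For $y\in\Lambda_\e$, we have $|y-\pi y|\leq C\delta$ and $d(y)\leq C\delta^q$. There is a constant $R_0$ such that, if moreover $s=s(y)\geq R_0\delta$, then $y$ lies in some $\cC_i$ and
\begin{equation}\label{tube}
|y-se_i|\leq C\e s^{2-q},\qquad \e^{-1}|\langle\nabla d(y),e_i\rangle|\leq C\e s^{1-q}.
\end{equation}
\item Let $t_\e$ be the entry time of $X$ in $\Lambda_\e$. As $\e\to0$, we have $t_\e\to0$ and $X(t_\e)\to\phi_d(x)$, uniformly in $\mu$ and locally uniformly in $x$.
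\end{enumerate}
\end{lemma}

\begin{proof}
(1) Euler's identity $\langle x,\nabla d\rangle=qd\geq0$ gives the bound on $|X|$. It also gives, for $x\neq O$,
\[
\langle\nabla G,\nabla d\rangle\geq|x|^{q-2}|\nabla d|^2,\qquad|\nabla G|\leq2|x|^{q-2}|\nabla d| .
\]
Therefore, when $X\notin\Lambda_\e$,
\begin{equation}\label{decayG}
\frac d{dt}G(X)\leq|X|^{q-2}|\nabla d(X)|\Big(2M-\frac{|\nabla d(X)|}\e\Big)\leq-\frac c\e|X|^{q-2}G(X).
\end{equation}
This proves the invariance. In $\Lambda_\e$ we have $|\nabla d|\leq C\e$, which bounds the speed.

(2) By Lemma~\ref{propd}\,(1), $d(y)^{1-1/q}\leq C\e$ and $|y|^{q-2}|y-\pi y|\leq C\e$. Since $|y|\geq\max(s,|y-\pi y|)$, the bounds on $d(y)$ and $|y-\pi y|$ follow. If $s\geq R_0\delta$, then $|y-\pi y|\leq CR_0^{1-q}s\leq c_1s$ for $R_0$ large. The last estimate now follows from Lemma~\ref{propd}\,(2).

(3) Outside $\Lambda_\e$ we have $|X|\geq c\delta$. By \eqref{decayG}, $G(X)$ decays at rate $c/\delta$ there, so $t_\e\leq C\delta\log(2+\e^{-2}G(x))\to0$. For $t<t_\e$,
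\begin{equation}\label{decayd}
|\dot X|\leq\frac5{4\e}|\nabla d(X)|,\qquad\frac d{dt}d(X)\leq-\frac3{4\e}|\nabla d(X)|^2 .
\end{equation}
Since $|\nabla d|\geq c\,d^{1-1/q}$, we get $|\dot X|\leq-C\frac d{dt}d(X)^{1/q}$. Thus $|X(t_\e)-X(t)|\leq Cd(X(t))^{1/q}$ for $t\leq t_\e$.

Fix $T>0$ and let $\sigma=\min(T,t_\e/\e)$. For $x$ in a bounded set, Gr\"onwall's inequality gives $|X(\e\sigma)-Z^x(\sigma)|\leq C_T\e$. Hence
\[
|X(t_\e)-\phi_d(x)|\leq Cd(X(\e\sigma))^{1/q}+C_T\e+Cd(Z^x(\sigma))^{1/q}.
\]
The two values of $d$ on the right differ by at most $C_T\e$. If $\sigma<T$, the first is at most $C\delta^q$. If $\sigma=T$, the second is $d(Z^x(T))$. We let $\e\to0$ and then $T\to\infty$.
\end{proof}

By \eqref{H1} and \eqref{H2}, there are $\nu,\rho_0>0$ such that
\begin{equation}\label{nu}
\overline B(0,\nu)\subset f(x,\cP)\qquad\text{for }|x|\leq\rho_0 .
\end{equation}
By Filippov's selection lemma, along a curve in $\overline B(O,\rho_0)$, any measurable function with values in $\overline B(0,\nu)$ can be realized as $f(X,\mu)$ for some relaxed control $\mu$.

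\begin{lemma}[Controllability near $O$]\label{steer}
Let $|x|\leq\rho_0$. System \eqref{ode} can be steered from $x$ to $O$ in time at most $|x|/\nu$, without leaving $\overline B(O,|x|)$. If $x\in\Gamma$, it can also be steered from $O$ to $x$ along $\Gamma$ in time $|x|/\nu$. It can rest at $O$.
\end{lemma}

\begin{proof}
The choice $f(X,\mu)=-\nu X/|X|$ gives $\frac d{dt}|X|\leq-\nu$, by Euler's identity. For the other claims, use \eqref{nu} and the fact that $\nabla d=0$ on $\Gamma$.
\end{proof}

\begin{lemma}[Tracking along an edge]\label{track}
Let $\e$ be so small that $r\geq R_0\delta$. Let $X$ be a trajectory with control $\mu$ such that $X\in\Lambda_\e$ and $s(X)\geq r$ on $[a,b]$. Then $X$ stays in one cone $\cC_i$. For any solution $\zeta$ of \eqref{edge}, the function $h=s(X)-\zeta$ satisfies
\begin{equation}\label{gron}
|h(t)-h(a)|\leq(|h(a)|+C_1r)(e^{M(t-a)}-1)\qquad\text{for }t\in[a,b],
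\end{equation}
where $C_1$ depends only on the data.
\end{lemma}

\begin{proof}
The cone does not change, by continuity, so $s(X)=\langle X,e_i\rangle$. By \eqref{tube} and \eqref{scales}, $|\frac d{dt}s(X)-f_i(s(X),\mu)|\leq Cr$. Thus $|\dot h|\leq M|h|+Cr$, and Gr\"onwall's inequality applies.
\end{proof}

\begin{remark}\label{edgeconv}
Let $\zeta$ be a positive solution of \eqref{edge} on $[a,b]$ and let $a\leq a_\e\to a$. Suppose that $X^\e$ is driven by the same control on $[a_\e,b]$, with $X^\e(a_\e)\in\Lambda_\e$ and $X^\e(a_\e)\to\zeta(a)e_i$. For small $\e$, \eqref{gron} prevents $s(X^\e)$ from reaching $r$. Hence $X^\e-\zeta e_i\to0$ uniformly on $[a_\e,b]$.
\end{remark}

\section{Trajectories near the vertex}\label{sec:cell}

In this section we work with \eqref{cell}, and $\delta\geq0$ and $R>0$ are free parameters. Constants do not depend on them. For $\kappa\geq0$, a \emph{$\kappa$-trajectory} is a pair $(Y,\mu)$, with $Y$ Lipschitz continuous, such that
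\[
|\dot Y+\nabla d(Y)-f(O,\mu)|\leq\kappa\quad\text{a.e.}
\]

\subsection{Closing approximate trajectories}

The system need not be locally controllable at the points visited by $Y$. However, shrinking $Y$ by a factor $\theta$, with a suitable change of time, multiplies the velocity that the control must supply by $\theta^{q-1}$. This leaves room for corrections.

\begin{lemma}[Closing lemma]\label{closing}
Let $(Y,\mu)$ be a $\kappa$-trajectory on $[0,T]$ with $|Y|\leq R$. Assume that $\kappa':=\kappa+M\delta R\leq\kappa_0:=\min(\nu/4,M\rho_0)$. Then there is a solution $(\tilde Y,\tilde\mu)$ of \eqref{cell} on an interval $[0,\tilde T]$, with $\tilde T\geq T$, such that $\tilde Y(0)=\tilde Y(\tilde T)=O$, $|\tilde Y|\leq R$, and
\begin{equation}\label{occup}
\Big|\int_0^{\tilde T}\varphi(\tilde\mu)\,dt-\int_0^T\varphi(\mu)\,dt\Big|\leq C|\varphi|_\infty(R+\kappa'T)\qquad\text{for all }\varphi\in C(A).
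\end{equation}
\end{lemma}

\begin{proof}
For $t\in[0,T]$, let $t_*=\min(t,T-t)$ and
\[
w=e^{-\nu t_*/(2R)},\quad\beta=\Big(1-\frac{2\kappa'}\nu\Big)(1-w),\quad\theta=\beta^{1/(q-1)},\quad\sigma(t)=\int_0^t\theta^{2-q}.
\]
Then $\max(w,2\kappa'/\nu)\leq1-\beta\leq w+2\kappa'/\nu$ and $\beta\geq c\min(1,t_*/R)$. Note that $\theta^{2-q}=\beta^{-\gamma}$ with $\gamma=\frac{q-2}{q-1}<1$. Integrating separately over $\{t_*\leq R\}$ and $\{t_*>R\}$, we obtain
\begin{equation}\label{defect}
\int_0^T(1-\beta)\theta^{2-q}\,dt\leq C(R+\kappa'T).
\end{equation}
Since $1\leq\theta^{2-q}=\theta+(1-\beta)\theta^{2-q}$, the time $\tilde T=\sigma(T)$ is finite and $\tilde T\geq T$.

Define $\tilde Y(\sigma(t))=\theta(t)Y(t)$. This curve is continuous, starts and ends at $O$, and stays in $\overline B(O,R)$. By homogeneity,
\[
\frac{d\tilde Y}{d\sigma}+\nabla d(\tilde Y)=\frac{\dot\beta}{q-1}Y+\beta\big(\dot Y+\nabla d(Y)\big)=\beta f(\delta\tilde Y,\mu)+u,
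\]
where $|u|\leq\frac\nu2w+\kappa'\leq\nu(1-\beta)$. By \eqref{nu}, there is a control $\hat\mu$ with $f(\delta\tilde Y,\hat\mu)=u/(1-\beta)$. So $\tilde Y$ solves \eqref{cell} with $\tilde\mu\circ\sigma=\beta\mu+(1-\beta)\hat\mu$. The difference in \eqref{occup} equals
\[
\int_0^T\big[(\theta-1)\varphi(\mu)+(1-\beta)\theta^{2-q}\varphi(\hat\mu)\big]\,dt .
\]
Since $0\leq1-\theta\leq(1-\beta)\theta^{2-q}$, we conclude by \eqref{defect}.
\end{proof}

\begin{corollary}\label{lowercell}
Every $\kappa$-trajectory on $[0,T]$ with $|Y|\leq R$ satisfies
\begin{equation}\label{lc1}
\int_0^T(\ell(O,\mu)-\ell_R)\,dt\geq-C(R+\kappa T).
\end{equation}
Moreover, for $|y|\leq R$ and $\mu\in\cP$,
\begin{equation}\label{lc2}
\ell_R\leq\ell(O,\mu)+C|f(O,\mu)-\nabla d(y)| .
\end{equation}
\end{corollary}

\begin{proof}
If $\kappa>\kappa_0$, then \eqref{lc1} follows from $|\ell|\leq M$. Otherwise, apply Lemma~\ref{closing} with $\delta=0$ and $\varphi=\ell(O,\cdot)-\ell_R$. The integral of $\varphi$ along the resulting loop is nonnegative, by \eqref{defl}. For \eqref{lc2}, apply \eqref{lc1} to the constant pair $(y,\mu)$ and let $T\to\infty$.
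\end{proof}

\subsection{Removing the excursions along the edges}

A trajectory may leave a ball around $O$ and return many times. Applying \eqref{lc1} to each visit would lose $CR$ every time. The next result loses this amount only once.

\begin{proposition}[Splitting]\label{splitting}
There is a constant $R_1$ with the following property. Let $R\geq R_1$ and let $(Y,\mu)$ solve \eqref{cell} on $[0,T]$, with values in $\Lambda_1$. Then there are finitely many disjoint intervals $[a_j,b_j]\subset[0,T]$ such that:
\begin{enumerate}
\item On $[a_j,b_j]$, the curve $Y$ stays in one cone and $s(Y)>R$. Moreover, $s(Y(a_j))=2R$ unless $a_j=0$, and $s(Y(b_j))=2R$ unless $b_j=T$.
\item On $S=[0,T]\setminus\bigcup_j[a_j,b_j]$ we have $|Y|\leq3R$, and
\begin{equation}\label{core}
\int_S(\ell(O,\mu)-\ell_{4R})\,dt\geq-C\big(R+(\delta R+R^{1-q})T\big).
\end{equation}
\end{enumerate}
\end{proposition}

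\begin{proof}
We use Lemma~\ref{layer}\,(2) with $\e=1$, and we take $R_1\geq R_0$ large. Let $C_2$ bound the speed of solutions of \eqref{cell} in $\Lambda_1$.

\emph{Step 1. The intervals.} Consider the connected components of $\{t\in[0,T]:s(Y(t))>R\}$ on which $s(Y)\geq2R$ at some time. In each of them, let $a_j$ and $b_j$ be the first and the last such time. Between two of these intervals, $s(Y)$ comes down to $R$, so there are finitely many of them. Property (1) holds by construction. On $S$ we have $s(Y)<2R$, hence $|Y|\leq2R+C\leq3R$.

\emph{Step 2. Gluing.} Two consecutive components of $S$ are separated by an interval $[a_j,b_j]\subset(0,T)$. The points $Y(a_j)$ and $Y(b_j)$ have the same projection $2Re_i$. By \eqref{tube},
\[
|Y(a_j)-Y(b_j)|\leq C_3R^{2-q}.
\]
The interval $I=(b_j,b_j+R/C_2]\cap[0,T]$ is contained in $S$, and $R\leq s(Y)\leq2R$ on $I$. For a constant $L$ to be chosen, we solve on $I$
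\[
\dot h=\nabla d(Y)-\nabla d(Y+h)-LR^{1-q}\frac h{|h|},\qquad h(b_j)=Y(a_j)-Y(b_j),
\]
until $h$ vanishes, and we set $h=0$ afterwards.

As long as $|h|\leq2C_3R^{2-q}$, the segment $[Y,Y+h]$ lies within $CR^{2-q}\leq R/2$ of $s(Y)e_i$. By Lemma~\ref{propd}\,(2), the eigenvalues of $D^2d$ are at least $-C/R$ on this segment. Hence, while $h\neq0$,
\[
\frac d{dt}|h|\leq\frac CR|h|-LR^{1-q}\leq(C_4-L)R^{1-q},
\]
where $C_4$ does not depend on $L$. We choose $L=C_4+C_2C_3$. Then $|h|$ decreases, and it vanishes by time $b_j+R/C_2$, unless $T$ is reached first.

\emph{Step 3. Conclusion.} Replace $Y$ by $Y+h$ on each such $I$, delete all the intervals $[a_j,b_j]$, and concatenate the remaining pieces. The resulting curve is continuous and stays in $\overline B(O,4R)$. With the control inherited from $\mu$ on $S$, it is a $\kappa$-trajectory for $\kappa=3M\delta R+LR^{1-q}$. So \eqref{core} follows from \eqref{lc1}.
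\end{proof}

\subsection{Proof of Theorem~\ref{cost}}

(1) The bounds $\min_A\ell(O,\cdot)\leq\ell_O\leq\ell_R$ are clear. Let $R$ be large. We first prove that
\begin{equation}\label{li}
\ell_{4R}\leq\underline\ell_i+CR^{1-q}\qquad\text{for each }i.
\end{equation}
Let $\mu\in\cP$ realize $\underline\ell_i$, so that $v=f(O,\mu)\perp e_i$. Let $z$ minimize $d(Re_i+z)-\langle v,z\rangle$ over $\{z\perp e_i,\ |z|\leq c_1R\}$. Comparing with $z=0$ gives $c_0R^{q-2}|z|^2\leq M|z|$. So $|z|\leq CR^{2-q}$ and the minimum is interior. Hence $\nabla d(Re_i+z)-v$ is parallel to $e_i$. Its norm is at most $CR^{1-q}$, by Lemma~\ref{propd}\,(2). Now \eqref{lc2} gives \eqref{li}, and letting $R\to\infty$ gives $\ell_O\leq\underline\ell_i$.

Next, mixing any $\mu\in\cP$ with a measure of velocity $\pm\nu e_i$ shows that
\begin{equation}\label{mix}
\underline\ell_i\leq\ell(O,\mu)+\frac{2M}\nu|f_i(0,\mu)| .
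\end{equation}
Let $(Y,\mu)$ be any loop, of duration $T$. It stays in $\Lambda_1$, by Lemma~\ref{layer}\,(1) for the dynamics $f(O,\cdot)$. Apply Proposition~\ref{splitting} with $\delta=0$. If $a_j<b_j$, let $\cC_i$ be the corresponding cone and let $\bar\mu\in\cP$ be the mean of $\mu$ over $[a_j,b_j]$. Since $\langle Y,e_i\rangle=2R$ at both ends, \eqref{tube} gives $|f_i(0,\bar\mu)|\leq CR^{1-q}$. By \eqref{li} and \eqref{mix}, $\ell(O,\bar\mu)\geq\ell_{4R}-CR^{1-q}$. Together with \eqref{core}, this yields
\[
\frac1T\int_0^T\ell(O,\mu)\,dt\geq\ell_{4R}-CR^{1-q}-\frac{CR}T .
\]
Repeating the loop many times removes the last term. Thus $\ell_O\geq\ell_{4R}-CR^{1-q}$ for large $R$. For bounded $R$ the estimate is trivial.

(2) This follows from \eqref{lc2}, whose constant does not depend on $R$.

(3) Let $\Phi(y)=d(y)-\langle v,y\rangle$. We must show that $\inf|\nabla\Phi|=0$. Suppose first that $\langle v,e_i\rangle\leq0$ for all $i$. Then $\Phi\geq c_0\dist(\cdot,\Gamma)^q-|v|\dist(\cdot,\Gamma)$ is bounded below. For $\eta>0$, we have $|\nabla\Phi|\leq\eta$ at a minimum point of $\Phi(y)+\eta\sqrt{1+|y|^2}$.

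Suppose now that $\langle v,e_i\rangle>0$ and $\langle v,e_j\rangle>0$ with $i\neq j$. We use the mountain pass theorem without the Palais-Smale condition \cite[Theorem 2.2]{bn83}: if $\Phi$ is $C^1$, $\Omega$ is open, $y_0\in\Omega$, $y_1\notin\Omega$ and $\max(\Phi(y_0),\Phi(y_1))<\inf_{\partial\Omega}\Phi$, then $\nabla\Phi(y^k)\to0$ for some sequence $(y^k)$. Take for $\Omega$ the interior of $\cC_i$. On $\partial\Omega$, $\Phi(y)\geq c|y|^q-|v||y|$ is bounded below. So the theorem applies with $y_0=Re_i$ and $y_1=Re_j$, for large $R$.\qed

\begin{example}[The limit may depend on $d$]\label{exline}
Let $\Gamma$ be the horizontal axis of $\R^2$, $f(x,a)=a\in\overline B(0,1)$ and $\ell(x,a)=-a_1+(1+\lambda)\min(|x|,1)$.

For $d=x_2^2$, the mean of $a_1$ along every loop is zero, so $\ell_O=0$. The running cost of an admissible pair is then at least $\lambda\chi-\dot\chi$, where $\chi=\max(-1,\min(\xi_1,1))$. Hence $U(O)=0$.

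For $d=|x|^2x_2^2$, we have $\nabla d(1,1)=(2,6)$. By homogeneity, $(1,3)/\sqrt{10}$ is a value of $\nabla d$. Hence $\lambda U(O)\leq\ell_O\leq-1/\sqrt{10}$.
\end{example}

\section{Convergence of the value functions}\label{sec:conv}

\subsection{The limit problem}

Admissible pairs can be shifted and concatenated, so $U$ satisfies the dynamic programming principle, as does $V^\e$. Both are bounded by $M/\lambda$. Consequently, if $y$ can be reached from $x$ in time $\tau$, then $U(x)\leq U(y)+2M\tau$, and likewise for $V^\e$.

\begin{lemma}[Regularity of $U$]\label{regU}
The function $U$ is uniformly continuous on $\Gamma$ and Lipschitz continuous on $\Gamma\cap\overline B(O,\rho_0)$. It is Lipschitz continuous on $\Gamma$ if $m_\ell$ is linear and $\lambda>M$, or if all the sets $f_i(s,\cP)$, $s\geq0$, contain a fixed neighborhood of $0$.
\end{lemma}

\begin{proof}
The geodesic and Euclidean distances on $\Gamma$ are equivalent. So the local Lipschitz bound and the last case follow from the preceding observation. In particular, $|U(z)-U(O)|\leq C\min(1,|z|)$ on $\Gamma$.

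It remains to compare $U(x)$ and $U(y)$ for $x,y$ on the same closed edge. Take a nearly optimal pair from one of these points, and use its control from the other, until one of the two curves reaches $O$. Their distance at time $t$ is at most $|x-y|e^{Mt}$. By dynamic programming,
\begin{multline*}
|U(x)-U(y)|\leq\int_0^\infty e^{-\lambda t}\min\big(2M,m_\ell(|x-y|e^{Mt})\big)\,dt\\
+C\sup_{t\geq0}e^{-\lambda t}\min(1,|x-y|e^{Mt}).
\end{multline*}
This tends to $0$ with $|x-y|$. It is $O(|x-y|)$ if $m_\ell$ is linear and $\lambda>M$.
\end{proof}

Resting at $O$ shows that $\lambda U(O)\leq\ell_O$. Alternatives like the following one are familiar for junction problems, compare \cite{aot15, ls16}.

\begin{lemma}[One edge is enough]\label{oneedge}
Suppose that $\lambda U(O)<\ell_O$ and let $\eta>0$. Then there is an admissible pair $(\zeta e_i,\mu)$ starting from $O$, of cost at most $U(O)+\eta$, such that $\zeta$ solves \eqref{edge} on $[0,\infty)$ and $\zeta>0$ a.e.
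\end{lemma}

\begin{proof}
We may assume that $k:=\lambda(U(O)+\eta)\leq\ell_O$. Take a pair $(\xi,\mu)$ from $O$ of cost less than $k/\lambda$. Its running cost is at least $k$ on $\{\xi=O\}$. So some component $(a,b)$ of $\{\xi\neq O\}$ satisfies $\int_a^be^{-\lambda t}(\ell(\xi,\mu)-k)\,dt<0$. Shift this excursion to time $0$, and repeat it periodically if $b<\infty$.
\end{proof}

In the rest of the section, $\delta$ and $r$ are given by \eqref{scales}, $R=r/\delta$, and $\e$ is small. Thus $R$ is large and $\delta R=R^{1-q}=r$. With $C_1$ from \eqref{gron}, we fix $\tau_0\in(0,1]$ such that
\begin{equation}\label{tau0}
(2+C_1)(e^{M\tau_0}-1)\leq\tfrac12,\qquad2M\tau_0\leq\rho_0 .
\end{equation}
We often use that $r\leq m(r)$, and that $m(Cr)\leq Cm(r)$ for $C\geq1$.

\subsection{The lower bound}

\begin{proposition}\label{lower}
We have $V^\e\geq U\circ\pi-Cm(r)$ in $\Lambda_\e$.
\end{proposition}

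\begin{proof}
Let $x\in\Lambda_\e$, $\mu\in\cR$, $X=X^{x,\mu,\e}$ and $u(t)=U(\pi X(t))$. Define the additive function of intervals
\[
E(a,b)=u(b)-u(a)+\int_a^b(\ell(X,\mu)-\lambda u)\,dt .
\]
By Fubini's theorem, $\int_0^\infty\lambda e^{-\lambda T}E(0,T)\,dT=J^\e(x,\mu)-U(\pi x)$. So it suffices to prove
\begin{equation}\label{goal}
E(0,T)\geq-Cm(r)(1+T)\qquad\text{for all }T>0 .
\end{equation}
Apply Proposition~\ref{splitting} to $Y(t)=X(\delta t)/\delta$ on $[0,T/\delta]$. We still write $[a_j,b_j]$ and $S$ for the corresponding subsets of $[0,T]$.

\emph{Step 1. Contribution of $S$.} If $[a_j,b_j]\subset(0,T)$, then $u(a_j)=u(b_j)$. Hence, when $E$ is summed over the components of $S$, the boundary terms telescope. Since $|X|\leq3r$ on $S$, their sum is at least $-Cm(r)$. Moreover, $\lambda U(O)\leq\ell_O\leq\ell_{4R}$, so that on $S$
\[
\ell(X,\mu)-\lambda u\geq\ell(O,\mu)-\ell_{4R}-Cm(r).
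\]
In the original time, \eqref{core} reads $\int_S(\ell(O,\mu)-\ell_{4R})\,dt\geq-Cr(1+T)$. So $S$ contributes at least $-Cm(r)(1+T)$.

\emph{Step 2. Contribution of the edges.} Let $[a,b]\subset[a_j,b_j]$ with $b-a\leq\tau_0$, and let $\cC_i$ be the corresponding cone. Let $\zeta$ solve \eqref{edge} with $\zeta(a)=s(X(a))$. By \eqref{gron} and \eqref{tau0},
\[
|s(X)-\zeta|\leq\min\big(r/2,\ Cr(b-a)\big)\qquad\text{on }[a,b].
\]
In particular, $\zeta>0$ on $[a,b]$. Let $v(t)=U(\zeta(t)e_i)$. By dynamic programming, the function $e^{-\lambda t}v(t)+\int_a^te^{-\lambda\sigma}\ell(\zeta e_i,\mu)\,d\sigma$ is nondecreasing. So the continuous function $v$ satisfies $\dot v-\lambda v+\ell(\zeta e_i,\mu)\geq0$ in the sense of distributions. Since $v(a)=u(a)$ and $|X-\zeta e_i|\leq Cr$, integration gives
\begin{equation}\label{Eedge}
E(a,b)\geq-|u(b)-v(b)|-Cm(r)(b-a).
\end{equation}

We always have $|u(b)-v(b)|\leq m(r)$. If $b_j-a_j>\tau_0$, we cut $[a_j,b_j]$ into at most $2(b_j-a_j)/\tau_0$ pieces of length at most $\tau_0$. Then \eqref{Eedge} gives
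\begin{equation}\label{Ej}
E(a_j,b_j)\geq-Cm(r)(b_j-a_j).
\end{equation}
If $b_j-a_j\leq\tau_0$ and $a_j>0$, we take $[a,b]=[a_j,b_j]$. Then $\zeta(a)=2r$, so $\zeta$ and $s(X)$ stay below $\rho_0$, by \eqref{tau0}. As $U$ is Lipschitz continuous there, $|u(b)-v(b)|\leq Cr(b-a)$, and \eqref{Ej} holds again. At most one interval remains, and it contributes at least $-Cm(r)$. Summing the contributions gives \eqref{goal}.
\end{proof}

\subsection{The upper bound}

\begin{lemma}[Waiting near $O$]\label{wait}
We have $\lambda V^\e(O)\leq\ell_O+Cm(r)$.
\end{lemma}

\begin{proof}
Let $T=1/\delta$, so that $rT=R$. Take a loop in $\overline B(O,R)$ of mean cost at most $\ell_R+r$, and extend it periodically. Averaging over the starting time, we find a time interval of length $T$ on which its mean cost is at most $\ell_R+r$. Apply Lemma~\ref{closing} to this piece, with $\kappa=0$. We get a solution $(\tilde Y,\tilde\mu)$ of \eqref{cell} from $O$ to $O$, with $|\tilde Y|\leq R$, $T\leq\tilde T\leq CT$ and
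\[
\int_0^{\tilde T}(\ell(O,\tilde\mu)-\ell_R)\,dt\leq CR .
\]
This solution is an $Mr$-trajectory. By \eqref{lc1}, the same integral over $[t,\tilde T]$ is at least $-CR$. So the integral over $[0,t]$ is at most $CR$, for every $t\leq\tilde T$.

Repeat $(\tilde Y,\tilde\mu)$ periodically and return to the original variables. This gives a solution $(X,\mu)$ of \eqref{ode} from $O$, of period $\delta\tilde T\geq1$, such that $|X|\leq r$ and $\int_0^t(\ell(O,\mu)-\ell_R)\leq Cr(1+t)$ for all $t\geq0$. By Theorem~\ref{cost}\,(1), $\ell_R\leq\ell_O+Cr$. Hence
\[
\int_0^t(\ell(X,\mu)-\ell_O)\,d\sigma\leq Cm(r)(1+t).
\]
We multiply by $\lambda e^{-\lambda t}$ and integrate over $(0,\infty)$.
\end{proof}

\begin{proposition}\label{upper}
We have $V^\e\leq U\circ\pi+Cm(r)$ in $\Lambda_\e$.
\end{proposition}

\begin{proof}
Let $D=V^\e-U\circ\pi$ and $\Delta=\sup_{\Lambda_\e}\max(D,0)<\infty$. It suffices to prove that
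\begin{equation}\label{contr}
D(x)\leq e^{-\lambda\tau_0}\Delta+Cm(r)\qquad\text{for all }x\in\Lambda_\e .
\end{equation}

\emph{Step 1. Following a trajectory on an edge.} Let $x\in\Lambda_\e\cap\cC_i$ with $s(x)\geq2r$, and let $y=(s(x)-2r)e_i$. Let $(\xi,\mu)$ be an admissible pair from $y$ of cost at most $U(y)+r$. Suppose that $\xi=\zeta e_i$ on $[0,\tau]$, where $\tau\leq\tau_0$, $\zeta$ solves \eqref{edge} and $\zeta>0$ a.e. Then
\[
\int_0^\tau e^{-\lambda t}\ell(\xi,\mu)\,dt+e^{-\lambda\tau}U(\xi(\tau))\leq U(y)+r .
\]
Let $X=X^{x,\mu,\e}$. By \eqref{gron} and \eqref{tau0}, $|s(X)-\zeta-2r|\leq r/2$ as long as $s(X)\geq r$ and $t\leq\tau$. Since $\zeta\geq0$, this holds on all of $[0,\tau]$. Thus $|X-\xi|\leq3r$ on $[0,\tau]$. Dynamic programming for $V^\e$ now gives
\begin{equation}\label{step}
D(x)\leq e^{-\lambda\tau}D(X(\tau))+Cm(r).
\end{equation}

\emph{Step 2. Points near $O$.} If $\lambda U(O)=\ell_O$, then \eqref{contr} holds at $O$, by Lemma~\ref{wait}. Otherwise, take the pair of Lemma~\ref{oneedge} with $\eta=r$. By Lemma~\ref{steer}, $D(O)\leq D(2re_i)+Cm(r)$. Then \eqref{step}, with $x=2re_i$ and $\tau=\tau_0$, gives \eqref{contr} at $O$. By Lemma~\ref{steer} again, \eqref{contr} holds whenever $|x|\leq3r$.

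\emph{Step 3. Other points.} If $x\in\Lambda_\e$ and $|x|>3r$, then $s(x)>2r$. Take a pair as in Step 1, and let $\tau$ be the minimum of $\tau_0$ and the first time when $\xi=O$. If $\tau=\tau_0$, then \eqref{step} gives \eqref{contr}. If $\tau<\tau_0$, then $|X(\tau)|\leq3r$, and we combine \eqref{step} with Step 2.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Since $\Gamma\subset\Lambda_\e$, Propositions~\ref{lower} and~\ref{upper} give (2) for small $\e$. For the other values of $\e$, we enlarge $C$. For $x\in\R^n$, we apply the dynamic programming principle at the entry time $t_\e$. The same propositions give
\begin{equation}\label{global}
|V^\e(x)-U(\phi_d(x))|\leq Cm(r)+\sup_{\mu\in\cR}\Big(2Mt_\e+m\big(|X^{x,\mu,\e}(t_\e)-\phi_d(x)|\big)\Big).
\end{equation}
So (1) follows from Lemma~\ref{layer}\,(3).\qed

\section{Limits for a fixed control}\label{sec:fixed}

In this section we assume \eqref{dense}. The controls built so far depend on $\e$. To obtain a single control which works along a sequence $\e_k\to0$, we use Baire's theorem, whose use for differential inclusions goes back to Cellina \cite{cellina80}.

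The dense set $\cA$ is a $G_\delta$ subset of $\cR$. Indeed, for $\varphi\in C(A)$, the map
\[
\mu\mapsto\int_0^\infty e^{-t}\big[(\varphi^2)(\mu(t))-\varphi(\mu(t))^2\big]\,dt
\]
is nonnegative and upper semicontinuous. The set $\cA$ is the common zero set of these maps, for $\varphi$ in a countable dense subset of $C(A)$.

We say that an admissible pair $(\xi,\mu)$ is \emph{simple on $[0,T]$} if the following two conditions hold.
\begin{itemize}
\item The set $\{t\in[0,T]:\xi(t)=O\}$ is an interval $[t_0,t_1]$ with $t_0<t_1$.
\item If $\xi(0)\in(0,\infty)e_i$, then the real-valued solution of \eqref{edge} starting from $|\xi(0)|$ is negative just after $t_0$.
\end{itemize}

\begin{lemma}[Realization of simple pairs]\label{baire}
Let $x\in\R^n$, let $(\xi,\mu)$ be simple on $[0,T]$ with $\xi(0)=\phi_d(x)$, and let $0<\eta<T$. There is an open neighborhood $\cN$ of $\mu$ in $\cR$ such that
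\begin{equation}\label{realize}
\liminf_{\e\to0}\ \sup_{[\eta,T]}|X^{x,\hat\mu,\e}-\xi|\leq\eta
\end{equation}
for all $\hat\mu$ in a dense $G_\delta$ subset of $\cN$.
\end{lemma}

\begin{proof}
\emph{Step 1. Perturbing the pair.} For $\hat\mu$ close to $\mu$, we define a curve $\hat\xi$ on $[0,T]$ such that $(\hat\xi,\hat\mu)$ is admissible there.

If $t_0=0$, set $\hat t_0=0$. Otherwise, solve \eqref{edge} with the control $\hat\mu$ from $|\xi(0)|$, and let $\hat\xi$ follow this solution up to its first zero $\hat t_0$. If $t_1=T$, set $\hat t_1=T$. Otherwise, $\xi(T)$ lies in an open edge $j$. Solve \eqref{edge} for this edge, with the control $\hat\mu$ and the value $0$ at time $t_1$, and let $\hat\xi$ follow this solution after its last zero $\hat t_1$ in $[t_1,T]$. Set $\hat\xi=O$ on $[\hat t_0,\hat t_1]$.

Since the pair is simple, continuous dependence gives $\hat t_0\to t_0$, $\hat t_1\to t_1$ and $\hat\xi\to\xi$ uniformly, as $\hat\mu\to\mu$. We choose $\cN$ so that $\hat\xi$ is well defined, $\hat t_0<\hat t_1$ and $|\hat\xi-\xi|\leq\eta/2$, for all $\hat\mu\in\cN$.

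\emph{Step 2. Recovery controls.} Let $\hat\mu\in\cN$ be piecewise constant. We construct controls $\mu^\e\to\hat\mu$ such that $X^{x,\mu^\e,\e}\to\hat\xi$ uniformly on $[\eta,T]$.

Use $\hat\mu$ up to time $\max(\hat t_0,t_\e)$. By Lemma~\ref{layer} and Remark~\ref{edgeconv}, the trajectory stays within $o(1)$ of $\hat\xi$ from time $t_\e$ on, and it ends within $o(1)$ of $O$. Steer it to $O$ in time $o(1)$, by Lemma~\ref{steer}.

For each of the finitely many values $\bar\mu$ of $\hat\mu$ on $[0,T]$, condition \eqref{dense} gives points $y_\e$ with $|y_\e|\leq R=r/\delta$ and $\kappa_\e:=|f(O,\bar\mu)-\nabla d(y_\e)|\to0$. Apply Lemma~\ref{closing} to the constant pair $(y_\e,\bar\mu)$ on $[0,\sqrt r/\delta]$. In the original variables, we obtain a solution of \eqref{ode} from $O$ to $O$ inside $\overline B(O,r)$, and the error in \eqref{occup} becomes
\[
C|\varphi|_\infty\big(r+(\kappa_\e+r)\sqrt r\big)=o(\sqrt r)\,|\varphi|_\infty .
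\]
So this solution has duration $(1+o(1))\sqrt r$, and its mean control tends to $\bar\mu$. We concatenate such solutions, each time using the current value of $\hat\mu$. The controls so obtained converge weakly to $\hat\mu$ on the time interval concerned.

If $\hat t_1=T$, we continue in this way up to time $T$ and use $\hat\mu$ afterwards. If $\hat t_1<T$, fix a small $h>0$. Stop after the last piece completed before time $\hat t_1-Mh/\nu$. Since $|\hat\xi(\hat t_1+h)|\leq Mh$, we can rest at $O$ and then move along $\Gamma$ so as to be at $\hat\xi(\hat t_1+h)$ at time $\hat t_1+h$. Afterwards, use $\hat\mu$. By Remark~\ref{edgeconv}, the trajectory is within $Ch+o(1)$ of $\hat\xi$ on $[\eta,T]$. The controls converge weakly to $\hat\mu$ outside an interval of length $Ch$. Letting $h\to0$ slowly with $\e$ completes the construction.

\emph{Step 3. Conclusion.} For each $k\geq1$, the set
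\[
\Big\{\hat\mu\in\cN:\ \sup_{[\eta,T]}|X^{x,\hat\mu,\e}-\xi|<\eta\ \text{ for some }\e<1/k\Big\}
\]
is open. By Step 2, its closure contains all the piecewise constant controls of $\cN$, so it is dense in $\cN$. By Baire's theorem, the intersection of these sets is a dense $G_\delta$ subset of $\cN$, on which \eqref{realize} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fixed}]
(1) Since $J^\e(x,\alpha)\geq V^\e(x)$, Theorem~\ref{main} gives $\overline V\geq U\circ\phi_d$.

Conversely, let $\eta>0$. We claim that there is an admissible pair from $\phi_d(x)$ such that
\begin{equation}\label{nearopt}
\int_0^\infty e^{-\lambda t}\ell(\xi,\mu)\,dt<U(\phi_d(x))+\eta,
\end{equation}
and which either never meets $O$ or is simple on $[0,T]$ for all large $T$.

Start from a nearly optimal pair, and suppose that it first meets $O$ at time $t_0$. By dynamic programming and Lemma~\ref{oneedge}, we may assume that after $t_0$ it either rests at $O$ forever, or follows a solution $\zeta$ of \eqref{edge} on one edge $j$, with $\zeta>0$ a.e. In the first case, we use at $O$ a control minimizing $\ell(O,\cdot)$. Its cost is $\ell_O$, by Theorem~\ref{cost}\,(2). So \eqref{nearopt} holds in both cases.

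Now insert at time $t_0$ a rest at $O$ of duration $h$. If $t_0>0$ and the pair arrives by the edge $i$, use during this rest a constant control with $f(O,\mu)=-\nu e_i$. In the second case, continue for a further time $h$ along the edge $j$, with a constant control such that $f(O,\mu)=\nu e_j$, and then use the former control delayed by $2h$. Solutions of the scalar equation \eqref{edge} do not cross. So the new solution stays strictly above $\zeta(\cdot-2h)\geq0$. The new pair is simple on $[0,T]$ for large $T$. It still satisfies \eqref{nearopt} for small $h$, by dominated convergence. The claim is proved.

For large $T$, there are controls $\alpha\in\cA$ arbitrarily close to $\mu$ which satisfy \eqref{realize}. For a simple pair, this follows from Lemma~\ref{baire}, because $\cA$ is a dense $G_\delta$. If $\xi$ never meets $O$, it holds for every $\alpha$ close to $\mu$, by Lemma~\ref{layer}\,(3) and Remark~\ref{edgeconv}. For such $\alpha$,
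\[
\overline V(x)\leq\liminf_{\e\to0}J^\e(x,\alpha)\leq\int_0^\infty e^{-\lambda t}\ell(\xi,\alpha)\,dt+C\big(m(\eta)+e^{-\lambda T}\big).
\]
We let $\alpha\to\mu$, use \eqref{nearopt}, and then let $T\to\infty$ and $\eta\to0$.

(2) Let $\mu$ be a constant control with $f(O,\mu)=\nu e_1$. The solution $\zeta$ of the autonomous equation \eqref{edge}, with $i=1$ and $\zeta(0)=0$, is positive for $t>0$. Consider the curves
\[
\xi^{(1)}(t)=O,\qquad\xi^{(2)}(t)=\zeta(\max(t-1,0))\,e_1 .
\]
With the control $\mu$, both form simple pairs on $[0,2]$. Let $\eta<\min(1,\zeta(1)/2)$. By Lemma~\ref{baire} and Baire's theorem, some $\alpha\in\cA$ satisfies \eqref{realize} for both curves. A limit of $X^{O,\alpha,\e}(2)$ would be within $\eta$ of both $O$ and $\zeta(1)e_1$, which is impossible.
\end{proof}

\appendix

\section{Properties of $d$}\label{app:d}

\begin{proof}[Proof of Lemma~\ref{propd}]
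The derivatives of order $k\leq3$ of $d$ are homogeneous of degree $q-k$. As $q\geq2$, $\nabla d$ is locally Lipschitz continuous in $\R^n$. Points of $\Gamma$ minimize $d$. So $\nabla d=0$ on $\Gamma$ and, for $s>0$, we have $D^2d(se_i)\geq0$ and $D^2d(se_i)e_i=0$.

(1) By homogeneity, we may assume that $|x|=1$. Then $|\nabla d|\leq C\dist(x,\Gamma)$ and $c_0\dist(x,\Gamma)^2\leq d\leq C\dist(x,\Gamma)^2$. Near $e_i$, write $x=se_i+z$ with $z\perp e_i$. Taylor's formula gives
\[
\langle\nabla d(x),z\rangle=2d(x)+O(|z|^3)\geq c|z|^2 .
\]
Away from the points $e_i$, we have $|\nabla d|\geq\langle\nabla d,x\rangle=qd\geq c$. So $|\nabla d|\geq c\dist(x,\Gamma)$ on the unit sphere. Finally, $|\nabla d|\geq c\,d^{1/2}\geq c\,d^{1-1/q}$ on the unit sphere, and both $|\nabla d|$ and $d^{1-1/q}$ are homogeneous of degree $q-1$.

(2) This follows from Taylor's formula at $se_i$, since $|D^3d|\leq Cs^{q-3}$ in $\overline B(se_i,s/2)$.

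(3) This is {\L}ojasiewicz's argument, as in \cite[Theorem B.1]{cchl25}. Let $x\notin\Gamma$. By (1),
\[
\frac d{dt}d(Z^x)\leq-c\,d(Z^x)^{2-2/q},\qquad|\dot Z^x|\leq-C\frac d{dt}d(Z^x)^{1/q}.
\]
The first inequality gives the locally uniform decay of $d(Z^x)$. Integrating the second one over $[t,\infty)$ gives the other claims.
\end{proof}

\section{The case of the cross: proof of Theorem~\ref{cross}}\label{app:cross}

Here $q=4$, $\delta=\e^{1/3}$ and $r=\e^{1/4}$. Condition \eqref{dense} holds by Theorem~\ref{cost}\,(3). So the formulas for $\ell_O$ and $\overline V$ follow from Theorems~\ref{cost} and~\ref{fixed}.

As observed in \cite[Proposition B.2]{cchl25}, $Q(x)=x_1^2-x_2^2$ is a first integral of the gradient flow. For $\rho\geq0$, let $g_\rho=\sgn(Q)\big(\sqrt{|Q|+\rho^2}-\rho\big)$. Then $|g_\rho-g_0|\leq\rho$ and $|g_\rho(x)|\leq|x|$. For $\rho>0$, the function $g_\rho$ is $C^1$ and, along solutions of \eqref{ode},
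\begin{equation}\label{dg}
\frac d{dt}g_\rho(X)=\frac{\langle(X_1,-X_2),f(X,\mu)\rangle}{\sqrt{|Q(X)|+\rho^2}} .
\end{equation}
Since $|x|^4=Q^2+4d$, we also have
\begin{equation}\label{xQ}
|x|^2\leq|Q(x)|+2d(x)^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{cross}\,(1)]
By \eqref{global}, it suffices to show that $t_\e\leq C\delta$ and $|X(t_\e)-\phi_d(x)|\leq C\delta$, for all $x$ and all controls.

Let $0<t<t_\e$. By \eqref{decayG}, $\frac d{dt}G(X)\leq-c\e^{-1}G(X)^{4/3}$, so $G(X(t))^{1/3}\leq C\e/t$. As $G(X(t))>K^2\e^2$, we obtain $t_\e\leq C\delta$. In the same way, \eqref{decayd} and Lemma~\ref{propd}\,(1) give $d(X(t))^{1/2}\leq C\e/t$. By \eqref{dg} and \eqref{xQ},
\[
\Big|\frac d{dt}g_\delta(X)\Big|\leq M+\frac C\delta\sqrt{\frac\e t}.
\]
Integrating over $[0,t_\e]$ gives $|g_0(X(t_\e))-g_0(x)|\leq C\delta$.

Up to time $t_\e$, the curve $X$ stays in one closed quadrant, say the first. There, $\phi_d=(\max(g_0,0),\max(-g_0,0))$. So $|\phi_d(X(t_\e))-\phi_d(x)|\leq C\delta$. Finally, $|X(t_\e)-\phi_d(X(t_\e))|\leq C\delta$, by Lemmas~\ref{propd}\,(3) and~\ref{layer}\,(2).
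\end{proof}

\begin{proof}[Proof of Theorem~\ref{cross}\,(2)]
Here $\ell\geq0$ and $\ell_O=0$, so $\overline V(O)=U(O)=0$. The upper bound follows from (1) and Lemma~\ref{regU}.

For the lower bound, let $\alpha\in\cA$, $X=X^{O,\alpha,\e}$ and $b=|\alpha-(1,0)|$. On $[0,1]$ we have $|X|\leq1$, so $\ell(X,\alpha)=b+|X|$. Since $X\in\Lambda_\e$, we have $|\dot X|\leq C$ and $d(X)^{1/2}\leq C\delta^2$. For small $\e$, \eqref{xQ} then gives $|X|\leq W:=\sqrt{|Q(X)|+r^2}$. By \eqref{dg},
\[
\frac d{dt}g_r(X)\geq\frac{X_1}W-b,\qquad\text{and also}\qquad\dot X_1\geq1-b-\frac{2X_1X_2^2}{r^4}.
\]
Let $\psi=g_r(X)+\min(X_1,0)+\frac r4X_1$. For a.e.\ $t\in[0,1]$, one of three cases occurs.
\begin{itemize}
\item If $X_1<0$, then $\dot\psi\geq-1-b+(1+\frac r4)(1-b)\geq\frac r4-3b$.
\item If $X_1\geq0$ and $|X|\leq r$, then $W\leq2r$, and
\[
\dot\psi\geq\frac{X_1}{2r}-b+\frac r4\Big(1-b-\frac{2X_1}{r^2}\Big)\geq\frac r4-2b .
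\]
\item If $X_1\geq0$ and $|X|>r$, then $\dot\psi\geq-b-Cr\geq\frac r4-b-C|X|$.
\end{itemize}
Thus $\frac r4\leq\dot\psi+C\ell(X,\alpha)$ a.e.\ on $[0,1]$. We multiply by $1-t$ and integrate by parts. Since $\psi(0)=0$ and $|\psi|\leq3|X|$, we get
\[
\frac r8\leq\int_0^1\psi\,dt+C\int_0^1\ell(X,\alpha)\,dt\leq Ce^\lambda J^\e(O,\alpha).
\]
Taking the infimum over $\alpha$ gives $V^\e(O)\geq c\,\e^{1/4}$.
\end{proof}

\end{document}
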